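# A Sharp Arnold–Viro Inequality for Floppy Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmer extended the Arnold–Viro inequalities to floppy curves, a class of conjugation invariant immersed surfaces in $\mathbb CP(2)$. We show that in degree $2k$ the left side of his Arnold inequality may be replaced by its maximum with $(k-1)(k-2)/2+\lambda$, where $\lambda$ counts certain regions with flops on their boundary. The resulting inequality is sharp in every even degree, and it contains a real refinement of the Thom conjecture. We also show that a connected invariant surface of positive degree and least possible genus is equivariantly isotopic to a flexible curve.

## Introduction

The complex locus of a real plane algebraic curve of degree $m$ is a surface in $\mathbb CP(2)$ which is preserved by complex conjugation and represents $m[\mathbb CP(1)]$. If the curve is nonsingular, this surface is connected, has genus $(m-1)(m-2)/2$, and is tangent to a complex line at each real point. Viro [V2] called a smooth surface with these properties a flexible curve. The inequalities of Arnold [A] and Petrovskii use nothing more. They were carried over to nodal curves by Viro [V1], and to floppy curves by Gilmer [G, Theorem (4.1)]. A floppy curve may have any genus, double points of either sign, and tangent planes which twist along the real part. The excess of genus is measured by a number $-\Delta$, and the net twisting by a number $O$.

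There are versions of these inequalities for other singularities [Fi] and for odd degree [VZ], [S]. All of them rest on the intersection form of a branched cover. For a connected embedded surface without real points, Gilmer's Arnold inequality is Rokhlin's genus bound [R], which gives about half of the true minimum found by Kronheimer and Mrowka [KM1]. Tian and Wang [TW] and Baraglia [B2] have proved adjunction inequalities for invariant surfaces, but these do not involve the twisting.

In this paper we put Gilmer's Arnold inequality into sharp form, with no additional hypothesis. The simplest consequence concerns the bound $|O|\le -\Delta+2(k-1)(k-2)$, which follows from his theorem. It becomes $|O|\le-\Delta$. We also show that, up to equivariant isotopy, the condition on tangent planes in Viro's definition follows from the other conditions. The new term in the inequality gives no restriction when $\Delta=0$ and there is no twisting, so by itself it prohibits no real algebraic curve. We do not determine the least genus for every prescribed real part.

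We keep Arnold's double cover, but study its Real Seiberg–Witten equations [TW], [K] equivariantly under the covering involution. Baraglia and Hekmati [BH] used covering transformations to obtain sharp genus bounds in their proof of the Milnor conjecture. The localization arguments below are of the kind developed in [RW] and [B1], and the neck stretching comes from [KM1] and [MST].

Section one gives the definitions and section two the results. Section three contains the constructions. Sections four through six prove the inequality, and section seven treats curves of least genus.

Everything is smooth. We write $T$ for complex conjugation and $H$ for the class of a line, and we put $p=(k-1)(k-2)/2$.

## §1 Floppy Curves and Loose Regions

We follow [G, §1 and §4]. A *floppy curve* $\mathcal F$ of degree $m$ is the image of an immersion of a closed oriented surface $\hat{\mathcal F}$ in $\mathbb CP(2)$ whose only singularities are transverse double points. It represents $mH$, and $T$ maps it to itself reversing the orientation. At an isolated real double point the branches must be tangent to complex lines, with the complex orientation. If there are $d_+$ positive double points, set
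$$\Delta=\chi(\hat{\mathcal F})-2d_++m^2-3m .$$
For a connected nonsingular curve of genus $g$ we have $-\Delta/2=g-(m-1)(m-2)/2$.

The nonisolated real points form immersed circles, whose complementary components in $\mathbb RP(2)$ are the *regions*. Along these circles the tangent plane has an oriented basis $(t,iv)$, where $t$ is tangent to the circle and $v$ is real. After an equivariant isotopy, $v=\pm t$ except on some short arcs away from the double points. On each of these arcs, the *flops*, $v$ makes a half turn relative to $t$. A flop is drawn as a cusp tangent to $v$, and so it points to one side.

The boundary of a region $R$ is traced by closed paths, one for each end of $R$. For such a path $C$, let $O(R,C)$ be the number of flops on $C$ pointing out of $R$ minus the number pointing in. Let $O(R)=\sum_C O(R,C)$.

If $C$ is an oval, then $O(R,C)=2j(R,C)$, where $j(R,C)$ is the number of turns of $t$ relative to $v$ when $C$ is oriented as the boundary of a collar in $R$. For example, a disk with constant $v$ has $j=1$. We call the oval *odd* if $j$ is odd.

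We call a region $R$ **loose** if it is orientable, has no negative double point on its boundary, and satisfies
$$\sum_C\Big\lceil \frac{O(R,C)}4\Big\rceil>0 .$$
The last condition holds whenever $O(R)>0$. It also holds for an annulus with $O(R)=0$ bounded by two odd ovals.

If $m=2k$, a checkerboard coloring divides the regions into two sets $B^+$ and $B^-$, whose roles are symmetric. Let $O^\pm$ be the sum of $O(R)$ over $B^\pm$, so that $O^-=-O^+$. Let $\lambda^\pm$ be the number of loose regions in $B^\pm$.

Gilmer's matrix $M^\pm$ is indexed by the regions of $B^\pm$, a nonorientable region being omitted when $k$ is even. It is the intersection matrix of their preimages in the double branched cover. For a nonsingular curve it is diagonal with entries $O(R)-2\chi(R)$. Write $\sigma_+(M^\pm)$ for its number of positive eigenvalues and $\eta(M^\pm)$ for its nullity. Put
$$\mathcal E^\pm=\max\{0,\eta(M^\pm)-n+\epsilon\}.$$
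Here $n$ is the number of components of $\hat{\mathcal F}$, and $\epsilon$ is $1$ if one of them has odd degree and $0$ otherwise.

## §2 Sharpened Viro inequalities for floppy curves

For a connected floppy curve of degree $2k$, Gilmer's Arnold inequality [G, Theorem (4.1)] is
$$\sigma_+(M^\pm)+\mathcal E^\pm\le\frac{(k-1)(k-2)}2-\frac{\Delta-O^\pm}4 .\tag{1}$$

**Theorem (2.1$^\pm$).** *Every connected floppy curve of degree $2k>0$ satisfies*
$$\max\Big\{\sigma_+(M^\pm)+\mathcal E^\pm,\ \frac{(k-1)(k-2)}2+\lambda^\pm\Big\}\le\frac{(k-1)(k-2)}2-\frac{\Delta-O^\pm}4 .$$

In view of (1), what we have to prove is
$$\lambda^\pm\le\frac{O^\pm-\Delta}4 .\tag{2}$$

**Addendum (2.2).** *For every $k\ge1$ there are connected nonsingular floppy curves of degree $2k$ with*

(a) *equality in (2.1$^+$) and any prescribed values $\sigma_+(M^+)+\mathcal E^+\ge\lambda^+\ge0$;*

(b) *equality in (2) for both signs and any prescribed values $\lambda^+,\lambda^-\ge0$.*

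One always has $\Delta\equiv O^+ \pmod 4$ by [G, (4.4)]. So in every positive even degree, the pairs $(\Delta,O^+)$ of connected floppy curves are exactly the pairs of even integers with
$$|O^+|\le-\Delta,\qquad \Delta\equiv O^+\pmod 4 .$$

**Corollary (2.3).** *Place $2j$ flops on the ovals of a nonsingular real algebraic curve of degree $2k$, an even number on each oval, all pointing out of $B^+$. The least genus of a connected nonsingular floppy curve of degree $2k$ with this real part is $(2k-1)(k-1)+j$.*

For comparison, suppose there is just one oval. Then all the inequalities of [G, (4.1)] allow the genus $(2k-1)(k-1)$ for every even $j\le(k-1)(k-2)$.

The last two statements include odd degrees.

**Corollary (2.4).** *A connected nonsingular floppy curve of degree $m\ge1$ and genus $g$ has at most $g-(m-1)(m-2)/2$ loose regions.*

**Theorem (2.5).** *Let $F\subset\mathbb CP(2)$ be a closed, connected, oriented, embedded surface of degree $m\ge1$ and genus $(m-1)(m-2)/2$, with $T(F)=F$. Then an equivariant isotopy fixing $\mathbb RP(2)$ carries $F$ to a flexible curve. The orientation of the tangent planes at real points can be made the complex one.*

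## §3 Moves on floppy curves

From now on, $X$ is $\mathbb CP(2)$ blown up at finitely many pairs of conjugate nonreal points. A *smooth curve* of degree $m\ge1$ is a closed, connected, oriented, embedded surface $F\subset X$ in the class $mH$, which $T$ maps to itself reversing orientation. The definitions of regions, flops and $\Delta$ apply to it. In even degree we put
$$\delta=(O^+-\Delta)/4 .$$

**Lemma (3.1).** *Let $C$ be an oval of a smooth curve, adjacent to a region $R$. One can lower $j(R,C)$ by $1$ and $\Delta$ by $2$, without changing the real scheme or the twisting of the other circles.*

*Proof.* Take a small half disk $D$ outside $R$, bounded by an arc of $C$ and an arc $\gamma$. Extend $v$ over $\gamma$ so that it makes one positive turn along $\partial D$. With $\nu$ a real normal to $\gamma$, attach the invariant tube
$$\{x+a\nu+ibv:\ x\in\gamma,\ a^2+b^2=\varepsilon^2\}.\tag{3}$$
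The result is oriented, because $v$ closes up along $\partial D$. The oval $C$ is replaced by the boundary circle of $R\cup D$, on which $j$ is smaller by one, and by an empty oval in $D$ with $j=0$. Remove the latter as in [G, §§1–2], by passing from the local model $z^2+w^2=\varepsilon$ to $z^2+w^2=-\varepsilon$. This does not change the Euler characteristic. ∎

If $R$ belongs to $B^+$, this move preserves $\delta$. The next lemma imitates the classical doubling of an algebraic curve.

**Lemma (3.2).** *A smooth curve $F$ of degree $m$ has a double $F'$, a smooth curve of degree $2m$ with $\Delta(F')=2\Delta(F)$. Its real part bounds a thin neighborhood of the real part of $F$, and carries the parallel field $v$. In particular $O^\pm(F')=0$.*

*Proof.* The normal bundle $\nu_F$ is a complex line bundle with an antilinear involution. Choose a transverse equivariant section $u$ of $\nu_F^2$ which is positive along the real circles. Conjugate zeros have the same sign. Zeros of opposite sign can be cancelled in the interior of the connected surface $F/T$, so we may assume that $u$ has exactly $2m^2$ zeros. Let $F'=\{y\in\nu_F:y^2=\varepsilon u\}$. This surface is connected, and $\chi(F')=2\chi(F)-2m^2$. ∎

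A region $R$ of a smooth curve is *null* if it is orientable, all its boundary ovals are odd, and $O(R)=2\chi(R)$.

**Lemma (3.3).** *Let $\mathcal F$ be a connected floppy curve of even degree $m>0$. There is a smooth curve $F$ of even degree with $\delta(F)\le\delta(\mathcal F)$ and at least $\lambda^+(\mathcal F)$ null regions in $B^+$.*

*Proof.* As in [G, §1], we may assume that the double points are in standard form. Resolve the positive ones equivariantly. In doing so, delete the isolated real points, and keep the two corners of $B^+$ apart at each real crossing. This preserves $\Delta$, $O^+$, and the loose regions of $B^+$.

Two components of $\hat{\mathcal F}$ of degrees $m_1,m_2$ now meet in exactly $-m_1m_2$ points. If there are several components, connectedness of $\mathcal F$ therefore forces exactly two, of degrees $m+e$ and $-e$ with $e>0$. Each is invariant. Reverse the orientation of the second. The degree becomes $m+2e$, the regions and flops are unchanged, and $\Delta$ increases by $2e(m+e-3)\ge0$. Resolve the new positive double points as before. We may thus assume that $\hat{\mathcal F}$ is connected.

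Resolve each negative real crossing by the model $z\bar w=\pm\varepsilon$, choosing the sign which joins the two corners of $B^+$. Along the resulting hyperbola $v$ is radial, so there are two new flops, both pointing into $B^+$. Both $\Delta$ and $O^+$ drop by $2$. No loose region is touched.

At each remaining double point, isotope the branches to complex lines and blow up. The two branches meet the exceptional sphere with opposite signs, so the class of the surface is unchanged. We now have a smooth curve.

Finally let $R$ be a loose region of $B^+$ with $b$ boundary ovals. By (3.1), lower each even $j(R,C)$ by one. Then $j(R,C)=2q_C-1$ with $\sum q_C\ge1$. Lower one of these numbers in steps of two until $\sum q_C=1$. Then $\sum j(R,C)=2-b=\chi(R)$, so $R$ is null. ∎

**Proof of Addendum (2.2).** We use two operations near a point of a region of $B^-$. Each adds a small invariant surface and joins it to the curve by a conjugate pair of tubes.

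The first surface is a round sphere in $\mathbb R^2\oplus i\mathbb R$. It adds to $B^+$ a loose disk with $j=1$, lowers $\Delta$ by $2$, and raises $O^+$ by $2$. The second is the torus (3), with $\gamma$ a circle and $v$ tangent to $\gamma$. It adds to $B^+$ an annulus without flops and lowers $\Delta$ by $4$. Each operation raises $\delta$ by one and adds a zero row and column to $M^+$.

For (a), begin with the double of an algebraic curve of degree $k$ with $c$ real circles, where $1\le c\le p+1$. Take $B^+$ to be the thin neighborhood. Then $M^+=0$, $\mathcal E^+=c-1$ and $\delta=\lambda^+=0$. The first operation gives all the cases with $\mathcal E^+\le p+\lambda^+$. Starting from $c=p+1$ and using both operations gives the others.

For (b), begin with an algebraic curve having an oval, and apply the first operation $\lambda^\pm$ times for each color. ∎

## §4 The branched cover and its spin$^c$ structure

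Let $F$ be a smooth curve of degree $m=hq$, where $h\ge2$ is a power of two. Only $h=2$ is needed for Theorem (2.1).

The Thom construction gives a line bundle with an antilinear involution, and an equivariant section which cuts out $F$ with its orientation [B2, §2]. This bundle is $\mathcal O(m)$. Since $X$ is simply connected, the involution is $e^u$ times the standard one, where $u+\overline{u\circ T}=0$. Conjugation by $e^{u/2}$ identifies the two involutions. So $F$ is the transverse zero set of an equivariant section $f$ of $\mathcal O(m)$, which we take positive on $B^+$.

Let $Z$ be the total space of $\mathcal O(q)$, and let
$$Y=\{w^h=f\}\subset Z,\qquad \pi:Y\to X .$$
Let $\theta$ be multiplication of $w$ by $\zeta=e^{2\pi i/h}$, let $T^+$ be conjugation, and let $T^-=\theta T^+$. These generate a finite group $\Gamma$. As $F$ is connected, the Smith sequence of each double cover in the tower gives $H_1(Y,\mathbb Z_2)=0$; compare [R].

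Each region $R$ of $B^+$ is covered by a component $\hat R$ of the fixed set of $T^+$. If $R$ is orientable, $\hat R$ is its double. If $R$ is nonorientable and $q$ is odd, the two sheets form the orientation cover, and $\hat R$ is again orientable.

**Lemma (4.1).** *The normal Euler number of $\hat R$ is $O(R)-2\chi(R)$. If $h=2$ and $R$ is null, then $\hat R$ has a nowhere zero $\theta$-invariant normal field.*

*Proof.* This is the computation of [G, (9.3)]. Extend $v$ over $R$, in such a way that near $\partial R$ the covariant derivative of $f$ along $iv$ vanishes, for a fixed invariant connection. The total index of the zeros is $\chi(R)-O(R)/2$, and if this number is zero we need no zeros. Lift $iv$ to a normal field of $\hat R$. Each zero lifts twice, and multiplication by $i$ reverses its sign. ∎

**Lemma (4.2).** *Let $h=2$.*

(a) *The subspace of $H^+(Y)$ on which $\theta=-1$ and $T^+=1$ has dimension $p+\delta$.*

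(b) *If $R_1,\dots,R_N$ are distinct orientable regions which do not exhaust $B^+$, then the classes $[\hat R_i]$ are linearly independent over $\mathbb Q$.*

*Proof.* (a) We argue as in [G, §6]. From $\chi(Y)=2\chi(X)-\chi(F)$ and $\sigma(Y)=2\sigma(X)-2k^2$ we get $b^+(Y)=1+2p-\Delta/2$. The $\theta$-invariant part of $H^+$ is a line, on which $T^+=-1$. By the Lefschetz formula, the $G$-signature theorem and (4.1), the trace of $T^+$ on $H^+$ is $O^+/2-1$. The claim follows.

(b) Since $H_2(Y)$ has no $2$-torsion, a relation would give a nontrivial relation modulo two. By the lemma of Viro and Zvonilov [G, (7.3)], when $H_3(Y,\mathbb Z_2)=0$ a relation $\sum[\hat R_i]=0$ modulo two implies $\sum[\partial R_i]=0$ in $H_1(F,\mathbb Z_2)$. But a proper subset of the real circles does not separate $F$. ∎

Choose a $\Gamma$-invariant Hermitian metric on $Z$. The bundle $\Lambda^*_{\mathbb C}TZ$ is a Clifford module, a vector acting by exterior product minus contraction. The equation of $Y$ orients its normal bundle. If $e_1,e_2$ is an oriented orthonormal normal frame, let $W=W^+\oplus W^-$ be the $(-i)$-eigenbundle of $e_1e_2$, graded by parity. This is a spin$^c$ structure on $Y$, with
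$$c_1=\pi^*\big(c_1(X)-(m-q)H\big).\tag{4}$$
The group $\Gamma$ acts on $W$, with $\theta$ linear and $T^\pm$ antilinear. For an oriented plane $\Pi$ tangent to $Y$, let $E(\Pi)\subset W^+$ be the line on which $\Pi$ acts by $-i$. Then
$$W^+=E(\Pi)\oplus E(-\Pi),\qquad E(\Pi^\perp)=E(\Pi),\qquad E(-\Pi)\cong E(\Pi)\otimes\Pi\otimes\Pi^\perp.\tag{5}$$

Along $F$ we have $TY=TF\oplus\mathcal O(q)$. The line $E_F=E(TF)$ is therefore the $(-i)$-eigenline of $TF$ in $\Lambda^{\rm even}TX$. Thus $\theta$ acts by $1$ on $E(TF)$ and by $\zeta$ on $E(-TF)$.

At a real point of $F$, take a real orthonormal frame $t,\nu$ and write $v=t\cos\psi+\nu\sin\psi$. In the basis $1,\ t\wedge\nu$, the product $t\cdot(iv)$ has matrix
$$-i\begin{pmatrix}\cos\psi&-\sin\psi\\-\sin\psi&-\cos\psi\end{pmatrix}.$$
So the real part of $E_F$, for either $T^+$ or $T^-$, is spanned by
$$\cos(\psi/2)-\sin(\psi/2)\,t\wedge\nu.\tag{6}$$
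In particular, *it is nonorientable over an oval exactly when the oval is odd.*

**Lemma (4.3).** *As a representation of $\langle\theta\rangle$, the index of the Dirac operator is $\mathbb C\oplus P$, where*
$$P=\bigoplus_{u=1}^{h-1}H^2(\mathbb CP(2),\mathcal O(-uq))$$
*has no invariant vectors. If $\Delta=0$, then $H^+(Y)\cong\mathbb R\oplus P$ as a real representation.*

*Proof.* If $F$ is algebraic, $W$ is the canonical spin$^c$ structure and $P=H^2(Y,\mathcal O)$, so both claims hold. In general the index is $(c_1^2-\sigma(Y))/8$. By the fixed point formula [AS], its character at any other element depends only on $c_1[F]$, on $F\cdot F$, and on the weights found above. These are the same as in the algebraic case. The character of $H^+$ is given by the Lefschetz and $G$-signature formulas, which involve in addition only $\chi(F)$. ∎

For $h=2$ we have $\dim_{\mathbb C} P=p$.

## §5 Long necks

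Choose a real conic without real points which misses the blown up points, and make $F$ transverse to it. Blow up two further conjugate pairs of points of the conic, away from $F$, before forming $Y$. The conic becomes a fiber $S$ of a real pencil. Its normal bundle is equivariantly trivial, and $H\cdot S=c_1(X)\cdot S=2$. It meets $F$ in $e_+$ positive and $e_-$ negative points, where $e_+-e_-=2m$. We have no bound on $e_-$, and will need none.

Let $\Sigma_0=\pi^{-1}(S)$. If $h=2$, let $\Sigma_i=\hat R_i$ for $1\le i\le N$, where the $R_i$ are null regions of $B^+$ with independent classes. If $h>2$, let $N=0$. The class $[\Sigma_0]$ is nonzero and $\theta$-invariant, and the others are anti-invariant, so all $N+1$ classes are independent. Put $E_i=E(T\Sigma_i)$ and $E_i'=E(-T\Sigma_i)$.

By (4.1), the $\Sigma_i$ have disjoint neighborhoods $D^2\times\Sigma_i$ on which $\Gamma$ acts by a product action. Take invariant metrics on $Y$ which contain a product neck $[0,\rho]\times S^1\times\Sigma_i$ around each $\Sigma_i$, and which are otherwise independent of $\rho$. We give $S^1$ and $\Sigma_i$ volume one. The spin$^c$ structure, with its action, carries over to these metrics.

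By independence there is a closed form $\omega_i$ which is the area form of $\Sigma_i$ on the $i$-th neighborhood and vanishes on the others. After averaging, $\Gamma$ multiplies $\omega_i$ by the sign with which it acts on $[\Sigma_i]$.

Fix $r>2\pi|c_1[\Sigma_0]|+1$. For $s\in[-r,r]^{N+1}$ consider the Seiberg–Witten equations
$$D_A\Phi=0,\qquad \tfrac i2\,{\rm cl}(G^+)=(\Phi\Phi^*)_0,\qquad G=\sum s_i\omega_i-iF_A .\tag{7}$$
Here ${\rm cl}$ is Clifford multiplication and $F_A$ is the curvature of the determinant line. Thus $[G]=\sum s_i[\omega_i]-2\pi c_1$.

**Lemma (5.1).** *Let $\gamma=\zeta^u\theta$ if $i=0$, the scalar acting on spinors, and let $\gamma=T^-$ if $i\ge1$. Suppose that for a sequence $\rho\to\infty$ there are $\gamma$-invariant solutions of (7) with $s_i=r$, respectively $s_i=-r$. Then $E_i$, respectively $\overline{E_i'}$, has a nonzero $\gamma$-invariant section which is holomorphic for some holomorphic structure.*

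*Proof.* All bounds below are independent of $\rho$ and $s$. The Weitzenböck formula gives
$$d^*d|\Phi|^2+2|\nabla_A\Phi|^2+|\Phi|^4\le C|\Phi|^2 .$$
By the maximum principle, $|\Phi|$ and $|G^+|$ are bounded. Integration against a cutoff function bounds $\int|\nabla_A\Phi|^2$ on each unit segment of a neck. We may therefore shorten each neck by at most one at each end, so that $\int\langle D_B\Phi,\Phi\rangle$ is bounded on the two end slices. Here $B$ is the restriction of $A$ to the slice.

In temporal gauge on a neck, (7) is the downward gradient flow of a perturbed Chern–Simons–Dirac functional $\mathcal L$ [KM2, §§4 and 29]. The drop of $\mathcal L$ along the neck is
$$\int\|\operatorname{grad}\mathcal L\|^2=-\tfrac18\int_{\rm neck}G\wedge G+\text{end terms},$$
where the end terms are $\pm\frac12\int\langle D_B\Phi,\Phi\rangle$. Sum over the necks. The integral $\int_YG\wedge G$ is bounded, being cohomological. The complement of the necks has bounded volume, and on it $G\wedge G\le|G^+|^2{\rm vol}$. So the total drop is bounded, and the $i$-th neck has slices on which $\|\operatorname{grad}\mathcal L\|_{L^2}\to0$.

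On these slices $F_B$ is bounded in $L^2$. We put $B$ in Coulomb gauge relative to a fixed invariant connection, with bounded harmonic part. This can be done by $\gamma$-invariant gauge transformations. Indeed, the products of the $\gamma$-translates of harmonic gauge transformations give a lattice of full rank in the space of invariant harmonic parts. Now $B$ and $\Phi$ are bounded in $L^2_1$. A weak limit is a $\gamma$-invariant critical point of $\mathcal L$, and it is smooth by elliptic regularity.

Pull this critical point back to the Kähler surface $S^1\times S^1\times\Sigma_i$, and write $\Phi=(\alpha,\beta)\in E_i\oplus E_i'$. The perturbation has type $(1,1)$, so Witten's argument [W, §4] shows that $\alpha$ and $\bar\beta$ are holomorphic. On each copy of $\Sigma_i$, the curvature equation gives
$$\int_{\Sigma_i}\big(|\alpha|^2-|\beta|^2\big)=s_i-2\pi c_1[\Sigma_i].$$
Since $c_1[\Sigma_i]=0$ for $i\ge1$, the right side has the sign of $s_i$ for every $i$. Finally, $\gamma$ fixes a point of the circle factor of the neck, and we restrict to the copy of $\Sigma_i$ over that point. ∎

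The $\theta$-invariant self-dual harmonic forms on $Y$ are the multiples of one form $\varpi$. The number $\int G\wedge\varpi$ is an affine function of $s_0$ alone, and it vanishes at a reducible solution.

**Lemma (5.2).** *For large $\rho$ the following hold.*

(a) *If $|s_i|=r$ for some $i\ge1$, no solution is fixed by $T^-$.*

(b) *If $s_0=r$, no solution is fixed by $\zeta^u\theta$ with $0<u<h$.*

(c) *If $s_0=-r$, no solution is fixed by $\theta$.*

(d) *The values of $\int G\wedge\varpi$ at $s_0=\pm r$ are nonzero and have opposite signs.*

*Proof.* For (a), (b) and (c) we show that the section given by (5.1) would have more zeros than the degree of its bundle.

(a) Let $g$ be the genus of $\Sigma_i$, so that $R_i$ has $g+1$ boundary ovals. By (5), both $E_i$ and $\overline{E_i'}$ have degree $g-1$. Along one of these ovals, $\pm T\Sigma_i$ has the basis $(t,\pm w)$, with $w$ a real vector in $\mathcal O(k)$. Rotating $\pm w$ into $iv$ deforms either plane field to $TF$, through planes which $T^-$ maps to themselves reversing orientation. So the real parts of $E_i$ and $E_i'$ along the oval are isomorphic to that of $E_F$. They are nonorientable, as the oval is odd. An invariant section thus has at least $g+1$ zeros.

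For (b) and (c), formula (4) and the Riemann–Hurwitz formula give
$$c_1[\Sigma_0]=2h-(h-1)(e_+-e_-),\qquad \chi(\Sigma_0)=2h-(h-1)(e_++e_-).$$
By (5),
$$\deg E_0=(h-1)e_-,\qquad \deg\overline{E_0'}=(h-1)e_+-2h .$$
At a positive point of $\Sigma_0\cap F$, the map $\theta$ acts on $T\Sigma_0$, $E_0$, $E_0'$ by $\zeta,1,\zeta$. At a negative point it acts by $\zeta^{-1},\zeta,1$.

(b) A holomorphic section of $E_0$ fixed by $\zeta^u\theta$ vanishes to order at least $u$ at each positive point, and at least $h-1-u$ at each negative point. These orders add up to $\deg E_0+2mu$.

(c) A holomorphic section of $\overline{E_0'}$ fixed by $\theta$ vanishes to order at least $h-1$ at each positive point. These orders add up to $\deg\overline{E_0'}+2h$.

(d) Put $\xi_\pm=\pm r[\omega_0]-2\pi c_1$. If (d) fails, some convex combination $\xi$ of $\xi_+$ and $-\xi_-$ is orthogonal to $\varpi$. Being $\theta$-invariant, it is orthogonal to all of $H^+$. Its harmonic representative then has squared norm $-\xi^2$, which is bounded independently of $\rho$. But $\xi[\Sigma_0]\ge1$, so by the Cauchy–Schwarz inequality the neck alone contributes at least $\rho$. ∎

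## §6 Proof of Theorem (2.1) and its corollaries

Fix $\rho$ as in (5.2), and a $\Gamma$-invariant base connection. We use Furuta's finite dimensional approximation [Fu], [BF]. In Coulomb gauge, (7) is the zero set of a map $L+K_s$ between Sobolev spaces, where $L=d^+\oplus D$ is Fredholm and $K_s$ is compact. Since $b_1(Y)=0$, the zeros for all $s$ lie in the interior of one ball.

Let $U$ and $U'$ be the sums of the eigenspaces of $L^*L$ and $LL^*$ below a cutoff. The approximation is $L+{\rm pr}_{U'}K_s$ on the ball of $U$. As the cutoff tends to infinity, its zeros subconverge strongly to true zeros. Hence any closed subset of the product of the ball and the parameter cube which contains no solution contains no zero of the approximation, once the cutoff is large. The approximation has all the symmetries of (7).

**Proposition (6.1).** *If a smooth curve of even degree has $N\ge0$ null regions in $B^+$ with independent classes in the double cover, then $N\le\delta$.*

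*Proof.* Take $h=2$, and restrict (7) to configurations fixed by $T^-$. The forms which occur are then anti-invariant under pullback by $T^-$. Let $\iota$ be multiplication of spinors by $-1$. The group $\{1,\iota,\theta,\iota\theta\}$ acts, where $\theta$ fixes $s_0$ and changes the signs of $s_1,\dots,s_N$.

Let $\Omega$ be the product of the ball in $U$ with the cube of $(s_1,\dots,s_N)$. We obtain equivariant maps $\phi_{s_0}:\Omega\to U'$ for $|s_0|\le r$. By (4.2a) and (4.3), the dimension of the domain minus that of the target is as follows in each eigenspace.

| $(\iota,\theta)$ | $(+,+)$ | $(-,+)$ | $(-,-)$ | $(+,-)$ |
|---|---|---|---|---|
| difference | $-1$ | $1$ | $p$ | $N-p-\delta$ |

By (5.2), no $\phi_{s_0}$ vanishes on $\partial\Omega$, the map $\phi_r$ has no zero fixed by $\iota$ or $\iota\theta$, and $\phi_{-r}$ has no zero fixed by $\theta$. These properties survive small perturbations.

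On the points fixed by the whole group, $(x,s_0)\mapsto\phi_{s_0}(x)$ is the restriction of an affine isomorphism, by (5.2d). Its one zero has $|s_0|<r$. This zero lies in the interior of the ball, being the projection of a true reducible solution.

First restrict to $\Omega^\theta\times[-r,r]$, where the difference of dimensions is one. At the reducible zero, the derivative is an isomorphism on the $\iota$-invariant part and has index one on the anti-invariant part. A small equivariant perturbation makes it surjective. At all other zeros $\iota$ acts freely, so a further equivariant perturbation gives transversality, also at $s_0=r$.

The zero set modulo $\iota$ is now a compact $1$-manifold. Its boundary consists of the reducible zero and the zeros with $s_0=r$. Hence $\phi_r$ has an odd number of $\iota$-orbits of zeros in $\Omega^\theta$, each nondegenerate in $\Omega^\theta$. Extend the perturbation to $\Omega$ by means of the projection onto $\Omega^\theta$.

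Now suppose that $d=N-\delta>0$. At each of these zeros, the derivative on the $\theta$-anti-invariant part has index $d$. It too can be made surjective by a small equivariant perturbation, which leaves $\phi_r|\Omega^\theta$ unchanged. The group acts freely on all other zeros of $\phi_r$, so we can make $\phi_r$ transverse to zero equivariantly.

Then $\phi_r^{-1}(0)/\iota$ is a closed $d$-manifold on which $\theta$ acts with an odd number of fixed points. This is impossible, by an argument of Conner and Floyd [CF]. Delete small balls about the fixed points and divide by $\theta$. The result is a compact manifold bounded by an odd number of copies of $\mathbb RP(d-1)$. The $(d-1)$-st power of the class of its double cover is nonzero on each copy, yet it must vanish on the whole boundary. ∎

**Proof of Theorem (2.1).** By symmetry and (3.3), it is enough to show that a smooth curve $F$ of even degree with $N$ null regions in $B^+$ has $N\le\delta$. This follows from (4.2b) and (6.1), unless $N>0$ and these regions exhaust $B^+$.

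In that case all $l$ ovals of $F$ are odd, and
$$O^+=2\sum\chi(R_i)=4N-2l .$$
In the double $F'$, the $l$ thin annuli are null regions of one color. Apply (4.2b) and (6.1) to all but one of them. This gives $l-1\le\delta(F')=-\Delta/2$.

Since $\delta(F)$ is an integer by (4.2a), we have $\Delta/2\equiv O^+/2\equiv l\pmod 2$. Therefore $l\le-\Delta/2$, and
$$4\delta=4N-2l-\Delta\ge4N.\qquad ∎$$

**Proof of Corollary (2.3).** Here $O^+=2j$, so (2) gives $-\Delta\ge2j$. Equality is reached by applying (3.1) $j$ times to the algebraic curve, from the side of $B^-$. ∎

**Proof of Corollary (2.4).** The regions of $F$ correspond to the regions of one color of its double $F'$, and they carry the same flops. For $F'$ the right side of (2) is $-\Delta(F)/2$. ∎

## §7 Curves of least genus

Corollary (2.4) says nothing about a nonorientable region. To reach that region we use the higher covers.

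**Proposition (7.1).** *Let $F$ be a smooth curve of even degree $m\ge4$ with $\Delta=0$, and let $h$ be the largest power of two dividing $m$. Then $b^+(Y)>1$, and the Seiberg–Witten invariant of $W$ is odd.*

*Proof.* Since $m-q\ge3$, we have $P\ne0$. By (4.3), $b^+(Y)>1$ and the expected dimension of the moduli space is zero.

Take $N=0$ and approximate the full equations (7), with symmetry group $S^1\times\langle\theta\rangle$. Write
$$U=U_0\oplus U_1,\qquad U'=\mathbb R\oplus P\oplus U_0\oplus U_1',$$
where $U_1,U_1'$ are the spinor parts. By (4.3), $U_1\cong\mathbb C\oplus P\oplus U_1'$.

Let $Q$ be the set of irreducible points of the open ball, modulo $S^1$. By (5.2d), the approximation at $s_0=r$ gives a section $\phi$ of a $\langle\theta\rangle$-bundle $V\to Q$ with compact zero set. Its Euler number is the Seiberg–Witten invariant [BF, §3].

By (5.2b), every $\theta$-fixed zero of $\phi$ is represented by a $\theta$-fixed configuration. Repeat the first step in the proof of (6.1), with $S^1$ in place of $\iota$. Near the reducible point, the zero set modulo $S^1$ is now the half line $\mathbb C/S^1$. After a small equivariant perturbation, $\phi$ therefore has an odd number of zeros in $Q^\theta$, each nondegenerate in $Q^\theta$. At such a zero $x$, the displayed decompositions show that $T_xQ\cong V_x$ as representations. So we can make these zeros nondegenerate in $Q$.

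It remains to see that the other zeros contribute an even number. The same decompositions show that $TQ\oplus V$ is an equivariant complex bundle, associated with
$$(U_0\otimes\mathbb C)\oplus P\oplus U_1\oplus U_1' .$$
Choose an invariant neighborhood $Q_0$ of the other zeros which misses $Q^\theta$. Pull back the $K$-theory Thom class by $\xi\mapsto(\xi,\phi)$. This gives an equivariant class on $TQ_0$ with compact support.

Its topological index $I$ is a virtual representation of $\langle\theta\rangle$, and $\dim I$ is congruent modulo two to the contribution in question. Since $\theta$ has no fixed point in $Q_0$, the localization theorem [AS] shows that the trace of $\theta$ on $I$ is zero. This trace is congruent to $\dim I$ modulo $1-\zeta$, and $\mathbb Z[\zeta]/(1-\zeta)=\mathbb Z_2$. So $\dim I$ is even. ∎

**Proof of Theorem (2.5).** Since $T$ acts by $-1$ on $H_2(\mathbb CP(2))$, it reverses the orientation of $F$. Thus $F$ is a smooth curve with $\Delta=0$. We may assume that it has real points.

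We claim that $O(R)\le0$ for every region. For orientable regions this follows from (2.4). A nonorientable region $R$ occurs only when $m$ is even, and we put it in $B^+$. If $m=2$, then $F$ is a sphere with one oval, and $O(R)=O^+=0$ by (2).

If $m\ge4$, take $Y$ as in (7.1). Then $q$ is odd, so $\hat R$ is orientable, of genus $g=1-\chi(R)\ge1$. By (4.1),
$$\hat R\cdot\hat R=2g-2+O(R).$$
In a manifold with $b^+>1$ and a nonzero Seiberg–Witten invariant, a surface of genus $g\ge1$ has square at most $2g-2$ [KM1], [MST]. Hence $O(R)\le0$, and the claim is proved.

The sum of $O(R)$ over all regions is zero, so each term is zero. Working outward from the empty ovals, we find $j=0$ on every oval. So $v$ is homotopic to $t$ along each oval.

If $m$ is odd there is also a one-sided circle. On going once around it, the angle $\psi$ in (6) returns as $2\pi u-\psi$ for some integer $u$, and the vector (6) is multiplied by $(-1)^u$. The line bundle $E_F\subset\Lambda^{\rm even}TX$ is defined without any cover, and
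$$2\deg E_F+\chi(F)+m^2=3m .$$
So $\deg E_F=0$. This degree has the parity of the number of real circles over which the real part of $E_F$ is nonorientable. No oval is such a circle, so $u$ is even. Subtracting $\pi u$ from $\psi$, we may take $u=0$, and then shrink $\psi$ linearly to zero.

Thus $v$ is homotopic to $t$ along all real circles. Realize this homotopy by rotating the fibers of the normal bundle of $\mathbb RP(2)$ near these circles. This gives an equivariant isotopy fixing $\mathbb RP(2)$, after which the tangent plane at every real point has the oriented basis $(t,it)$. ∎
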